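\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bw}{\mathbf w}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Langevin dynamics of spin glasses with heavy-tailed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
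\maketitle

\begin{abstract}
We determine the large size limit of the Langevin dynamics of a mean-field spin
glass with a symmetric coupling matrix, at every positive temperature and on
every bounded time interval. The only assumption on the i.i.d.\ couplings is
that the row sums converge in law. This covers the L\'evy spin glass for every
tail index $\alpha\in(0,2)$, and gives universality of the
Sompolinsky--Zippelius equation under a second moment. The proof combines a
limit theorem for weighted sums of random functions with a contraction estimate
that holds however large the couplings are.
\end{abstract}

\section{Introduction and main results}

The purpose of this paper is to find the large $n$ limit of the Langevin
dynamics of a mean-field spin glass when the couplings may have no moments. We
start from the soft spin model of \cite{SZ}, in the form studied by \cite{BG}.
Let $U$ be a $C^2$ function on $(-1,1)$ such that the diffusion
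$\dd X=-U'(X)\,\dd t+\dd W$ never leaves $(-1,1)$, for instance
$U(x)=-\log(1-x^2)$. The $n$ spins solve
\begin{equation}\label{eq:soft}
 \dd X^i_t=\Big(-U'(X^i_t)+\sum_{j\ne i}J_{ij}X^j_t\Big)\dd t+\dd W^i_t\;,
 \qquad 0\le t\le T\;.
\end{equation}
Here the $W^i$ are independent Brownian motions, the $X^i_0$ are i.i.d.\ with law
$\nu$, and $J$ is a symmetric matrix whose entries above the diagonal are
i.i.d.\ with law $p_n$. These three sources of randomness are independent. The
inverse temperature is included in $p_n$.

For Gaussian couplings, the empirical measure of the trajectories converges to
a non-Markovian law. This was proved by \cite{BG} at high temperature and by
\cite{Gui} at all temperatures. Several universality results are known under
light tail assumptions. \cite{DLZ} treat the variant of \eqref{eq:soft} in which
$J_{ij}$ and $J_{ji}$ are independent, \cite{DG} allow symmetric couplings when
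the drift is linear, and \cite{CCM} consider Lipschitz flows driven by
sub-Gaussian matrices. Diffusions on sparse graphs are covered by the local
convergence theory of \cite{ORS} and \cite{LRW}.

The L\'evy spin glass of \cite{CB}, whose couplings have regularly varying tails
of index $\alpha\in(0,2)$, belongs to neither class. Its equilibrium is studied
in \cite{JL} and \cite{CKS}, and the metastability of its Glauber dynamics in
\cite{GG}. To our knowledge, no limit theorem is available for its Langevin
dynamics. The closest work is \cite{Tou}, which concerns independent $J_{ij}$
and $J_{ji}$. For heavy tails, that paper constructs a solution of a
self-consistent equation driven by a stable process and conjectures convergence
to it; see also \cite{Koj} for Cauchy couplings.

Symmetry adds two difficulties. A spin acts back on itself through each of its
neighbours, so the field it receives is not independent of its own past.
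Moreover, Gronwall's lemma applied to a pair of spins produces the factor
$\ee^{|J_{ij}|t}$, which has no moments, while the many small couplings in a row
are not absolutely summable in the limit when $\alpha\ge1$. The following
theorem deals with all tails at once.

\begin{theorem}\label{th:soft}
Assume that the convolution power $p_n^{*n}$ converges weakly to a law $L$. Then,
for every $T>0$, the empirical measure $n^{-1}\sum_{i=1}^n\delta_{X^i}$ of
\eqref{eq:soft} converges in probability to a non-random law on $C([0,T])$,
which depends only on $L$, $U$ and $\nu$.
\end{theorem}

Gaussian $L$ corresponds to the Sherrington--Kirkpatrick model, stable $L$ to
the L\'evy spin glass, and compound Poisson $L$ to diluted models. To describe
the limit, it is convenient to work in a wider setting, which allows vector
spins and arbitrary dependence between $J_{ij}$ and $J_{ji}$.

Fix $d\ge1$ and a probability measure $\nu$ on a Polish space $\Xi$. Let $\cC$ be
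the space of continuous paths $[0,T]\to\R^d$ starting at $0$, with Wiener measure
$\gamma$. Put $H=L^2([0,T];\R^d)$, with norm $\|\cdot\|$, and $\cS=\Xi\times\cC$.
Let $\sigma:[0,T]\times\cS\to\R^d$ be a Borel map such that $|\sigma|\le1$ and
$\sigma_t(\xi,y)=\sigma_t(\xi,y_{\cdot\wedge t})$. No continuity is required, and
the bound $1$ is only a normalization. We consider the system
\begin{equation}\label{eq:sys}
 Y^i_t=W^i_t+\int_0^t\sum_{j\ne i}J_{ij}\,s^j_r\,\dd r\;,\qquad
 s^j_r=\sigma_r(\xi^j,Y^j)\;,\qquad 1\le i\le n\;,
\end{equation}
where the $\xi^i$ are i.i.d.\ with law $\nu$ and independent of $J$. Given $J$ the
drift is bounded, so \eqref{eq:sys} has a unique weak solution by Girsanov's
theorem. Our assumption on the couplings is as follows.
\begin{itemize}
\item[(A)] The pairs $(J_{ij},J_{ji})$, $i<j$, are i.i.d.\ with a law $\rho_n$ on
 $\R^2$ which is invariant under the exchange of coordinates, and $\rho_n^{*n}$
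 converges weakly.
\end{itemize}
The limit in (A) is infinitely divisible. Denote its drift by $(m,m)$, its
Gaussian covariance by
$\big(\begin{smallmatrix}v&c\\c&v\end{smallmatrix}\big)$ and its L\'evy measure
by $\Pi$. For $a,b\in\R$ and $\lambda\ge0$, with $\bw=(w,w')$, set
\begin{multline}\label{eq:psi}
 \psi(a,b,\lambda)=\ii m(a+b)-\tfrac12(va^2+2cab+vb^2)-\lambda v\\
 +\int\Big(\ee^{\ii(aw+bw')-\lambda w'^2}-1-\ii(aw+bw')\ind_{\{|\bw|\le1\}}\Big)
 \Pi(\dd\bw)\;.
\end{multline}

The state of a spin is a point $x=(\xi,Y,W)$ of $\cX=\cS\times\cC$, and we call
$s=\sigma(\xi,Y)\in H$ its signal. Let $\cA$ be the set of laws on $\cX$ under
which $\xi$ has law $\nu$ and $W$ is a Brownian motion in the filtration
$\mathcal F_t$ generated by $(\xi,Y_{\cdot\wedge t},W_{\cdot\wedge t})$. The
\emph{cavity field} of $\mu\in\cA$ is the infinitely divisible element $(h,Z,V)$
of $H\times\cC\times\R_+$ such that
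\begin{equation}\label{eq:field}
 \E\exp\Big(\ii\langle f,h\rangle+\ii\!\int_0^T\! g\cdot\dd Z-\lambda V\Big)
 =\exp\int_\cX\psi\Big(\langle f,s\rangle,\int_0^T\! g\cdot\dd W,\lambda\Big)\dd\mu
\end{equation}
for all $f\in H$, all step functions $g$ and all $\lambda\ge0$. We shall see that
it exists and that, given $V$, the process $Z$ is a Brownian motion with variance
parameter $V$. Now let $(\xi,Y)$ have law $\nu\otimes\gamma$ and be independent of
the cavity field, write $s=\sigma(\xi,Y)$, and put
\begin{equation}\label{eq:D}
 D=\exp\Big(\int_0^Th\cdot\dd Y-\tfrac12\|h\|^2
 +\int_0^Ts\cdot\dd Z-\tfrac12V\|s\|^2\Big)\;.
\end{equation}
The \emph{cavity map} $\Phi$ is defined, for bounded Borel functions $F$ on $\cX$, by
\begin{equation}\label{eq:Phi}
 \Phi(\mu)(F)=\E\Big[F\Big(\xi,\,Y,\,Y-\int_0^\cdot h\Big)\,D\Big]\;.
\end{equation}
The terms in $h$ describe the action of the other spins on a tagged spin. The
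terms in $Z$ and $V$ describe its action on them.

\begin{theorem}\label{th:main}
Assume (A).
\begin{itemize}
\item[(a)] The map $\Phi$ sends $\cA$ into itself and has exactly one fixed point
 $\mu_*$ in $\cA$. For every $\mu\in\cA$, the law of $(\xi,Y)$ under $\Phi^k(\mu)$
 converges geometrically in total variation to its law under $\mu_*$.
\item[(b)] The empirical measure $\mu_n=n^{-1}\sum_i\delta_{(\xi^i,Y^i,W^i)}$ of
 \eqref{eq:sys} converges in probability to $\mu_*$. Moreover
 $\mu_n(\varphi)\to\mu_*(\varphi)$ in probability for every bounded Borel
 function $\varphi$ of $(\xi,Y)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:reduction}
Theorem~\ref{th:soft} is a special case. Take $d=1$ and $\Xi=(-1,1)$. Let
$\mathsf X(\xi,y)$ be the solution of $X_t=\xi-\int_0^tU'(X_r)\,\dd r+y_t$, and let
$\sigma_t=\mathsf X_t$ before the exit time from $(-1,1)$ and $\sigma_t=0$
afterwards. In \eqref{eq:sys} the law of $(\xi^i,Y^i)$ is absolutely continuous
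with respect to $\nu\otimes\gamma$, so no exit occurs, and
$X^i=\mathsf X(\xi^i,Y^i)$ is the solution of \eqref{eq:soft}. The limit in
Theorem~\ref{th:soft} is the image of $\mu_*$ under $\mathsf X$.

The same reduction applies to the networks
$\dd X^i=(b(X^i)+\sum_jJ_{ij}S(X^j))\,\dd t+\dd W^i$, with $b$ Lipschitz and $S$
bounded and Borel. Taking for $\sigma$ the solution of
$\dd X=(I-XX^\top)\circ\dd Y$ on the unit sphere, in the pathwise version given by
\cite{Kar}, one obtains the XY and Heisenberg spin glasses.
\end{remark}

\begin{remark}
For symmetric couplings, (A) is necessary in Theorem~\ref{th:main}. Indeed, if
$d=1$ and $\sigma\equiv1$, then $Y^1_T=W^1_T+T\sum_jJ_{1j}$, and convergence of
$\mu_n$ forces the row sums to converge in law. On the other hand, our proof uses
both the noise and the boundedness of $\sigma$. It says nothing about zero
temperature, spherical models, or times that grow with $n$.
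\end{remark}

For the L\'evy spin glass, the cavity field is a LePage series.

\begin{lemma}\label{lem:lepage}
Let $J_{ij}=J_{ji}=\beta g_{ij}/a_n$, where the $g_{ij}$, $i<j$, are i.i.d.\ with a
symmetric law and $n\PP(|g_{12}|>a_nx)\to x^{-\alpha}$ for all $x>0$, with
$0<\alpha<2$. Let $w_k=\beta\epsilon_k\Gamma_k^{-1/\alpha}$, where $(\Gamma_k)$ is a
unit rate Poisson process and $(\epsilon_k)$ are independent random signs. Then
(A) holds, and the cavity field of $\mu\in\cA$ is
\[
 h=\sum_kw_ks^k\;,\qquad Z=\sum_kw_kW^k\;,\qquad V=\sum_kw_k^2\;,
\]
where the $x^k=(\xi^k,Y^k,W^k)$ are i.i.d.\ with law $\mu$, independent of $(w_k)$.
\end{lemma}

\begin{proof}
By the stable limit theorem, (A) holds with $m=v=c=0$, and $\Pi$ is the image of
$\frac12\alpha\beta^\alpha|w|^{-1-\alpha}\dd w$ under $w\mapsto(w,w)$. Since
$\alpha<2$, we have $V<\infty$ a.s. Given $(\Gamma_k)$, the terms of $h$ are
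independent and symmetric with summable squared norms in $H$, and those of $Z$
are independent Brownian motions with summable variances. Both series therefore
converge a.s. The points $((w_k,w_k),x^k)$ form a Poisson process with intensity
$\Pi\otimes\mu$. Applying the exponential formula to the points with
$|w_k|>\varepsilon$ and letting $\varepsilon\to0$ gives \eqref{eq:field}.
\end{proof}

Thus, under $\Phi(\mu)$, the tagged spin receives the drift $\sum_kw_ks^k$ from a
Poisson family of neighbours, and the $k$th neighbour receives the drift $w_ks$
in return.

Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:appl} contains applications. Isolating one spin is the cavity
method of \cite{MPV}; see \cite{KM} for its dynamical form on trees. The use of
Girsanov's theorem for spin glass dynamics follows \cite{BG}, and the compactness
and uniqueness scheme for empirical measures is that of \cite{Szn}. We treat the
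large and the small terms of the cavity field separately, as is done for
heavy-tailed sums by \cite{Res} and, in function space, by \cite{RS}. The main new
step is the contraction estimate of Section~\ref{sec:contraction}.

\section{The cavity map and proof of the main results}\label{sec:proof}

\subsection{Conventions}

Given countably many Borel maps from a Polish space to separable metric spaces,
there is a finer Polish topology, with the same Borel sets, which makes them all
continuous \citep[Theorem~13.11]{Kec}. From now on $\cS$ carries such a
refinement of the product topology, for which $\sigma:\cS\to H$ is continuous.
The definitions of $\cA$ and $\Phi$ do not depend on this choice.

Let $P_k$ be the projection of $H$ on the functions which are constant on the
dyadic subintervals of generation $k$. When the integrand $f$ is independent of a
Brownian integrator $B$, as in \eqref{eq:D}, we take for $\int f\cdot\dd B$ the
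a.s.\ limit of $\int P_kf\cdot\dd B$. This version agrees with the It\^o integral
and is a fixed Borel function of $(f,B)$, whatever the law of $f$.

We write $\cE_t(M)=\exp(M_t-\frac12\langle M\rangle_t)$, the bracket being bilinear
when $M$ is complex. For a Brownian motion $B$ and complex integrands $p,q$,
\begin{equation}\label{eq:factor}
 \cE_t\Big(\int(p+q)\cdot\dd B\Big)=\cE_t\Big(\int p\cdot\dd B\Big)\,
 \cE_t\Big(\int q\cdot(\dd B-p\,\dd r)\Big)\;.
\end{equation}
If $p$ is real and $q$ is purely imaginary, the last factor has modulus
$\exp(\frac12\int_0^t|q|^2\dd r)$.

Finally, for $K\ge1$, put
\[
 \varepsilon_K=\sup_nn\rho_n(|\bw|>K)\;,\qquad
 C_K=\sup_nn\Big(\Big|\int_{|\bw|\le K}\bw\,\dd\rho_n\Big|
 +\int_{|\bw|\le K}|\bw|^2\,\dd\rho_n\Big)\;.
\]
By Lemma~\ref{lem:array}, $C_K<\infty$, and $\varepsilon_K\to0$ as $K\to\infty$.

\subsection{Convergence of the cavity field}\label{sec:field}

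We say that $x^j=(\xi^j,Y^j,W^j)$, $1\le j\le N$, is an \emph{admissible family}
if the $\xi^j$ are i.i.d.\ with law $\nu$ and the $x^j$ are adapted to a common
filtration in which the $W^j$ are independent Brownian motions. Solutions of
\eqref{eq:sys} are admissible, and so are independent samples from laws in $\cA$.

For each $n$, take an admissible family with $n-2\le N\le n$, signals $s^j$ and
empirical measure $\pi_n$. Take also i.i.d.\ weights $(w_j,w'_j)$ with law $\rho_n$,
and a pair $(\xi,Y)$ with law $\nu\otimes\gamma$ and signal $s$. These three objects
are independent. Define
\[
 h_n=\sum_jw_js^j\;,\qquad Z_n=\sum_jw'_jW^j\;,\qquad V_n=\sum_jw_j'^2\;,
\]
and define $D_n$ from them by \eqref{eq:D}. In the joint filtration, with $\xi$ and
the weights known at time $0$,
\[
 D_n=\cE_T\Big(\int h_n\cdot\dd Y+\sum_jw'_j\int s\cdot\dd W^j\Big)\;.
\]
Given the weights, the integrands are bounded. Hence $D_n\PP$ is a probability
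measure, the variables known at time $0$ keep their law under it, and
\begin{equation}\label{eq:girsanov}
 Y-\int_0^\cdot h_n\quad\text{and}\quad W^j-w'_j\int_0^\cdot s\;,\ 1\le j\le N\;,
 \quad\text{are independent Brownian motions under }D_n\PP\;.
\end{equation}

\begin{lemma}\label{lem:ui}
For every orthogonal projection $P$ of $H$, every $K\ge1$ and every $\eta>0$,
\begin{equation}\label{eq:tight}
 \PP(\|Ph_n\|>\eta)\le\varepsilon_K+\frac{C_K+C_K^2}{\eta^2}\;\E\,\pi_n(\|Ps\|^2)\;,
 \qquad \PP(V_n>\eta)\le\varepsilon_K+\frac{C_K}\eta\;.
\end{equation}
In particular, $\|h_n\|$ and $V_n$ are tight. Moreover, $(D_n)$ is uniformly
integrable.
\end{lemma}

\begin{proof}
Outside an event of probability at most $\varepsilon_K$, no pair of weights has
norm larger than $K$. Let $\tilde w_j=w_j\ind_{\{|(w_j,w'_j)|\le K\}}$. Since the
weights are independent of the family,
\[
 \E\Big\|\sum_j\tilde w_jPs^j\Big\|^2
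 \le\big(N\,\E\tilde w_1^2+(N\,\E\tilde w_1)^2\big)\,\E\,\pi_n(\|Ps\|^2)\;.
\]
Markov's inequality gives the first bound, and the second is obtained in the
same way.

Write $D_n=D'D''$, with $D'=\cE_T(\int h_n\cdot\dd Y)$, and let $\PP'=D'\PP$. Given the
family and the weights, $D'$ has mean $1$ and second moment $\ee^{\|h_n\|^2}$. Under
$\PP'$ the $W^j$ are still Brownian motions. So, given the weights, $D''$ has
$\PP'$-mean $1$ and second moment at most $\ee^{TV_n}$. By the Cauchy--Schwarz
inequality, for every event $A$ and all $\eta,\eta'>0$,
\[
 \E[D_n\ind_A]\le\PP(V_n>\eta)+\ee^{T\eta/2}\,\PP'(A)^{1/2}\;,\qquad
 \PP'(A)\le\PP(\|h_n\|>\eta')+\ee^{\eta'^2/2}\,\PP(A)^{1/2}\;.
\]
Choosing first $\eta$ and then $\eta'$, we see that $\E[D_n\ind_A]\to0$ as
$\PP(A)\to0$, uniformly in $n$.
\end{proof}

\begin{proposition}\label{prop:field}
Assume that $\pi_n$ converges in distribution to a random probability measure
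$\pi$ on $\cX$, possibly along a subsequence. Then $\pi\in\cA$ a.s., and
$(\pi_n,h_n,Z_n,V_n)$ converges in distribution to $(\pi,h,Z,V)$, where, given
$\pi$, the triple $(h,Z,V)$ satisfies \eqref{eq:field} with $\mu=\pi$. If this
convergence is realized almost surely, with a fixed independent pair $(\xi,Y)$,
then $D_n\to D$ in $L^1$.
\end{proposition}

\begin{proof}
Let $t<t'$ and $y\in\R^d$, and let $\varphi$ be a bounded continuous
$\mathcal F_t$-measurable function on $\cX$. The values of
\[
 \varphi(x)\big(\ee^{\ii y\cdot(W_{t'}-W_t)}-\ee^{-|y|^2(t'-t)/2}\big)
\]
at the points $x^j$ are bounded and orthogonal in $L^2$. Their average tends to
$0$, so $\pi$ a.s.\ integrates this function to $0$. Countably many such identities,
together with the law of $\xi$, characterize $\cA$. Thus $\pi\in\cA$ a.s. This
characterization also shows that $\cA$ is closed under weak convergence.

We next prove tightness. The function $\|(I-P_k)s\|^2$ is bounded and continuous
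on $\cX$, and it decreases to $0$ as $k\to\infty$. Hence
$\lim_k\limsup_n\E\,\pi_n(\|(I-P_k)s\|^2)=0$. By \eqref{eq:tight}, $(h_n)$ is tight in
$H$. Given $V_n$, the process $Z_n$ is a Brownian motion with variance parameter
$V_n$. So $(Z_n,V_n)$ is tight, and its limit points have the same property.

To identify the limit, fix $f,g,\lambda$ as in \eqref{eq:field}. Put
$a_j=\langle f,s^j\rangle$ and $b_j=\int g\cdot\dd W^j$, and let $\psi_n$ be as in
Lemma~\ref{lem:array}. Given the family, the conditional expectation of
$\exp(\ii\langle f,h_n\rangle+\ii\int g\cdot\dd Z_n-\lambda V_n)$ is
\[
 \prod_j\big(1+n^{-1}\psi_n(a_j,b_j,\lambda)\big)\;.
\]
The $a_j$ are bounded, the $b_j$ have a fixed Gaussian law, and
$|\psi_n(a_j,b_j,\lambda)|\le C(1+b_j^2)$. The product therefore differs from
$\exp(n^{-1}\sum_j\psi_n(a_j,b_j,\lambda))$ by $O(1/n)$ in $L^1$. Multiply each term of
this sum by a continuous cutoff function of $b_j$. The resulting error is small
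in $L^1$, uniformly in $n$, when the cutoff equals $1$ on a large interval. The same
is true under $\pi$, where $\int g\cdot\dd W$ has the same Gaussian law. Since
$\psi_n\to\psi$ locally uniformly, the product converges in distribution, jointly
with $\pi_n$, to the right-hand side of \eqref{eq:field} with $\mu=\pi$. This
identifies all limit points.

Suppose now that the convergence holds a.s. Given the fields,
$\int(h_n-h)\cdot\dd Y$ is centered Gaussian with variance $\|h_n-h\|^2\to0$. For each
$k$, we have $\int P_ks\cdot\dd Z_n\to\int P_ks\cdot\dd Z$ a.s. Given $(V_n,\xi,Y)$, the
remainder $\int(s-P_ks)\cdot\dd Z_n$ is centered Gaussian with variance
$V_n\|s-P_ks\|^2$, and likewise for $Z$. It follows that $D_n\to D$ in probability,
and in $L^1$ by Lemma~\ref{lem:ui}.
\end{proof}

\begin{corollary}\label{cor:Phi}
Every $\mu\in\cA$ has a cavity field, and $\Phi(\mu)\in\cA$. Under the assumption of
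Proposition~\ref{prop:field}, for all bounded continuous functions $F$ and $G$,
\begin{equation}\label{eq:limit}
 \E\Big[G(\pi_n)\,F\Big(\xi,Y,Y-\int_0^\cdot h_n\Big)D_n\Big]
 \longrightarrow\E\big[G(\pi)\,\Phi(\pi)(F)\big]\;.
\end{equation}
\end{corollary}

\begin{proof}
The convergence \eqref{eq:limit} follows from the proposition and Skorokhod's
representation. An i.i.d.\ sample from $\mu$ gives $\pi=\mu$, so the cavity field
exists. Then $\Phi(\mu)$ is the weak limit of the laws of $(\xi,Y,Y-\int h_n)$ under
$D_n\PP$. These laws belong to the closed set $\cA$ by \eqref{eq:girsanov}.
\end{proof}

\subsection{A contraction estimate}\label{sec:contraction}

A law $\mu\in\cA$ describes a spin which emits the signal $s$ and can be steered by
adding a drift to $W$. We compare two laws through the largest difference that
can be detected by a system which listens to the spin and steers it in return.
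Distances of this kind are used for the adaptive discrimination of channels; see
\cite{Hay}. Their advantage here is that a spin and the rest of its environment
form such a system for any one of its neighbours, whatever the size of the
couplings. We also allow a small imaginary steering, so as to use Cauchy's
estimates.

For $0\le t\le T$, a \emph{$t$-probe} consists of
\begin{itemize}
\item a filtered probability space $(\Omega,\mathbb Q)$ with a $d$-dimensional
 Brownian motion $B$;
\item a bounded, non-random Borel function $\theta:[0,t]\to\R$;
\item a bounded progressive process $u$ on $\Omega$, with values in $\mathbb C^d$,
 such that $|\Im u|\le1$;
\item a complex measurable function $\phi$ of $(\omega,\xi,Y_{\cdot\wedge t})$, where
 $\omega\in\Omega$, such that $|\phi|\le1$.
\end{itemize}
Its value at $\mu\in\cA$ is
\[
 \Lambda(\mu)=\E_{\mathbb Q\otimes\mu}\Big[\phi\;
 \cE_t\Big(\int\theta s\cdot\dd B+\int u\cdot\dd W\Big)\Big]\;.
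\]
By \eqref{eq:factor}, $|\Lambda(\mu)|\le\ee^{T/2}$. We define
\[
 \Delta_t(\mu,\mu')=\sup|\Lambda(\mu)-\Lambda(\mu')|\;,
\]
where the supremum is over all $t$-probes.

Then $\Delta_t\le2\ee^{T/2}$, and $\Delta_0=0$ because $\xi$ has law $\nu$. Taking
$\theta=0$ and $u=0$ shows that $\Delta_T$ dominates the total variation distance
between the laws of $(\xi,Y)$. Taking $\theta=0$ and real non-random step functions
$u$ shows, by uniqueness of Laplace transforms, that $\Delta_T(\mu,\mu')=0$ implies
$\mu=\mu'$.

\begin{proposition}\label{prop:contraction}
There exist $\delta>0$ and $C_0\ge1$ such that, for all $\mu,\mu'\in\cA$ and all
$0\le t_0\le t\le T$ with $t-t_0\le\delta$,
\[
 \Delta_t(\Phi(\mu),\Phi(\mu'))\le\tfrac12\Delta_t(\mu,\mu')+C_0\,\Delta_{t_0}(\mu,\mu')\;.
\]
\end{proposition}

\begin{proof}
Let $\kappa=\ee^{2T+1}$. Choose $K\ge1$, and then $\delta>0$, such that
\begin{equation}\label{eq:choice}
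 \kappa\varepsilon_K\le\tfrac14\;,\qquad \delta\le(K+1)^{-2}\;,\qquad
 4\kappa(K+1)C_K\sqrt\delta\le\tfrac14\;.
\end{equation}
Fix a $t$-probe $\Lambda$, and abbreviate $\Delta_r(\mu,\mu')$ to $\Delta_r$.

\medskip\noindent\emph{Step 1: approximation by $n$ neighbours.}
Let $x^1,\dots,x^n$ be independent, with laws $\mu^1,\dots,\mu^n\in\cA$. Carry out the
construction of Section~\ref{sec:field} independently of the probe, and set
\[
 R_n=\phi(\omega,\xi,Y)\,
 \cE_t\Big(\int\theta s\cdot\dd B+\int u\cdot(\dd Y-h_n\,\dd r)\Big)\;,\qquad
 \Lambda_n(\mu^1,\dots,\mu^n)=\E[R_nD_n]\;.
\]
By \eqref{eq:girsanov}, $\E[|R_n|^2D_n]$ is bounded by a constant depending only on
the probe. Hence $(R_nD_n)$ is uniformly integrable, by the Cauchy--Schwarz
inequality and Lemma~\ref{lem:ui}. When all the $\mu^j$ equal $\mu$, use the almost
sure realization in Proposition~\ref{prop:field}. Since $R_n$ depends on $n$ only
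through $\int_0^tu\cdot h_n\,\dd r$, we obtain
\begin{equation}\label{eq:approx}
 \Lambda_n(\mu,\dots,\mu)\longrightarrow\Lambda(\Phi(\mu))\;,
\end{equation}
and likewise for $\mu'$.

Given $\omega$, the variable $R_n$ is known at time $t$. We may therefore stop $D_n$
at time $t$, and \eqref{eq:factor} gives
\begin{equation}\label{eq:Lambdan}
 \Lambda_n(\mu^1,\dots,\mu^n)=\E\Big[\phi\;\cE_t\Big(\int\theta s\cdot\dd B
 +\int(u+h_n)\cdot\dd Y+\sum_jw'_j\int s\cdot\dd W^j\Big)\Big]\;.
\end{equation}

\medskip\noindent\emph{Step 2: replacing one neighbour.}
We pass from $(\mu,\dots,\mu)$ to $(\mu',\dots,\mu')$ one coordinate at a time, as in
Lindeberg's method. Consider the replacement of the $k$th law. Let $\tilde\Omega$
be the filtered product space which carries the probe, the pair $(\xi,Y)$, and the
neighbours $j\ne k$ with their weights. Put $p=\Re u+\sum_{j\ne k}w_js^j$. Let
$\tilde{\mathbb Q}$ be the measure on $\tilde\Omega$ with density
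\[
 \cE_t\Big(\int\theta s\cdot\dd B+\int p\cdot\dd Y
 +\sum_{j\ne k}w'_j\int s\cdot\dd W^j\Big)
\]
with respect to the product measure. The integrands are real, and bounded given
the weights. So $\tilde{\mathbb Q}$ is a probability measure, under which
$\tilde B=Y-\int_0^{\cdot\wedge t}p$ is a Brownian motion.

For $(z_1,z_2,z_3)\in\mathbb C^3$, let $\zeta_r=z_1$ for $r\le t_0$ and $\zeta_r=z_3$ for
$r>t_0$. Define
\[
 \chi(z_1,z_2,z_3)=\big(\E_{\tilde{\mathbb Q}\otimes\mu}-\E_{\tilde{\mathbb Q}\otimes\mu'}\big)
 \Big[\phi\;\cE_t\Big(\int(\ii\Im u+\zeta s^k)\cdot\dd\tilde B
 +z_2\int s\cdot\dd W^k\Big)\Big]\;,
\]
where $\mu$ or $\mu'$ is the law of $x^k$. This function is entire, since all the
integrands are bounded. Put $\chi_*(z_1,z_2)=\chi(z_1,z_2,z_1)$. By
\eqref{eq:factor}, the $k$th replacement changes \eqref{eq:Lambdan} by
\begin{equation}\label{eq:swap}
 \int\chi_*(w,w')\,\rho_n(\dd w,\dd w')\;.
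\end{equation}
Note that $\chi_*(0,0)=0$, because $x^k$ then does not appear.

\medskip\noindent\emph{Step 3: the rest of the system is a probe.}
We claim that, whenever $|\Im z_1|\le1$, $|\Im z_2|\le1$ and
$|\Im z_3|\le\delta^{-1/2}$,
\begin{equation}\label{eq:bounds}
 |\chi(z_1,z_2,z_3)|\le\kappa\Delta_t\;,\qquad|\chi(z_1,z_2,0)|\le\kappa\Delta_{t_0}\;.
\end{equation}
Let $q=\Im u+(\Im\zeta)s^k$. By \eqref{eq:factor}, the variable in the definition of
$\chi$ equals
\[
 \kappa\,\tilde\phi\;\cE_t\Big(\int(\Re\zeta)s^k\cdot\dd\tilde B+\int z_2s\cdot\dd W^k\Big)\;,
 \qquad
 \tilde\phi=\frac\phi\kappa\;
 \cE_t\Big(\int\ii q\cdot\big(\dd\tilde B-(\Re\zeta)s^k\,\dd r\big)\Big)\;.
\]
We have $|\tilde\phi|\le1$, because
\[
 \tfrac12\int_0^t|q|^2\,\dd r\le\int_0^t\big(1+|\Im\zeta_r|^2\big)\dd r\le2T+1\;.
\]
Moreover, $\tilde\phi$ is a measurable function of the point of $\tilde\Omega$ and of
$(\xi^k,Y^k_{\cdot\wedge t})$, and it is the same function for $\mu$ and $\mu'$. Thus
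$(\tilde\Omega,\tilde{\mathbb Q})$, $\tilde B$, $\Re\zeta$, $z_2s$ and $\tilde\phi$ form a
$t$-probe for the $k$th neighbour. This proves the first bound.

If $z_3=0$, then $\tilde\phi$ and the integral against $\tilde B$ depend on $x^k$ only
up to time $t_0$. Given the point of $\tilde\Omega$, the process
$\cE(\int z_2s\cdot\dd W^k)$ is a martingale in the filtration of $x^k$, so it may be
stopped at $t_0$. We obtain a $t_0$-probe, and the second bound follows.

\medskip\noindent\emph{Step 4: summing over the neighbours.}
Apply the Schwarz lemma to $z_3\mapsto\chi(z_1,z_2,z_3)-\chi(z_1,z_2,0)$ on the disc of
radius $\delta^{-1/2}\ge K+1$. By \eqref{eq:bounds},
\[
 |\chi_*(z_1,z_2)|\le M:=\kappa\Delta_{t_0}+2\kappa(K+1)\sqrt\delta\,\Delta_t
\]
on every polydisc of radius $1$ centered at a point $\bw\in\R^2$ with $|\bw|\le K$. By
Cauchy's estimates, the first derivatives of $\chi_*$ at such points are bounded
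by $M$, and the second derivatives by $2M$. Therefore
\[
 |\nabla\chi_*(0)|\le2M\;,\qquad
 |\chi_*(\bw)-\bw\cdot\nabla\chi_*(0)|\le2M|\bw|^2\quad\text{for }|\bw|\le K\;.
\]
For real $\bw$ with $|\bw|>K$, we use $|\chi_*(\bw)|\le\kappa\Delta_t$. The modulus of
\eqref{eq:swap} is thus at most $n^{-1}(\kappa\varepsilon_K\Delta_t+2C_KM)$. Summing over
$k$ and using \eqref{eq:choice}, we get
\[
 |\Lambda_n(\mu,\dots,\mu)-\Lambda_n(\mu',\dots,\mu')|
 \le\tfrac12\Delta_t+2\kappa C_K\Delta_{t_0}\;.
\]
It remains to use \eqref{eq:approx} and to take the supremum over the probes.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $t_l=lT/\ell$, where the integer $\ell$ satisfies $T/\ell\le\delta$, and put
$\Delta=\sum_{l=1}^\ell(4C_0)^{-l}\Delta_{t_l}$. Then
$\Delta(\Phi(\mu),\Phi(\mu'))\le\frac34\Delta(\mu,\mu')$ for all $\mu,\mu'\in\cA$. In
particular, $\Phi$ has at most one fixed point in $\cA$.
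\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:contraction} to the pairs $(t_{l-1},t_l)$ and sum,
recalling that $\Delta_0=0$. The last assertion holds because $\Delta$ is finite and
separates the points of $\cA$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $(x^j)_{2\le j\le n}$ solve \eqref{eq:sys} with the first spin removed, and let
$\pi_n$ be its empirical measure. This family is admissible, and it is independent
of the pairs $(w_j,w'_j)=(J_{1j},J_{j1})$. We apply the construction of
Section~\ref{sec:field}. By \eqref{eq:girsanov}, under $D_n\PP$ the states
\begin{equation}\label{eq:real}
 \Big(\xi,\,Y,\,Y-\int_0^\cdot h_n\Big)\;,\qquad
 \Big(\xi^j,\,Y^j,\,W^j-J_{j1}\int_0^\cdot s\Big)\;,\quad2\le j\le n\;,
\end{equation}
solve the full system \eqref{eq:sys}. By uniqueness in law, we may compute with
this realization.

For every Borel set $A\subset\cS$, the probability that $(\xi^1,Y^1)\in A$ in the full
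system is $\E[D_n\ind_A(\xi,Y)]$. By Lemma~\ref{lem:ui}, this is uniformly small when
$\nu\otimes\gamma(A)$ is small. Since $\nu\otimes\gamma$ is tight and $W^1$ is a Brownian
motion, the laws of the first spin are tight on $\cX$. The spins are exchangeable
by (A), so the random measures $\mu_n$ are tight \citep[Proposition~2.2]{Szn}. The
same argument, with $n-2$ neighbours, shows that the $\pi_n$ are tight. Consider a
subsequence along which $\pi_n$ converges in distribution to some $\pi$.

In the realization \eqref{eq:real}, $\mu_n$ is obtained from $\pi_n$ by adding one
atom and moving the $j$th atom by at most $T|J_{j1}|$. For each $\eta>0$, at most
$V_n/\eta^2$ indices satisfy $|J_{j1}|>\eta$, and $V_n$ is tight under $D_n\PP$. So the
bounded Lipschitz distance between $\mu_n$ and $\pi_n$ tends to $0$ in
$D_n\PP$-probability.

Let $G$ be bounded and Lipschitz for this distance, and let $F$ be bounded and
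continuous on $\cX$. By exchangeability and \eqref{eq:limit},
\[
 \E[G(\mu_n)\,\mu_n(F)]=\E[G(\mu_n)\,F(\xi^1,Y^1,W^1)]
 \longrightarrow\E[G(\pi)\,\Phi(\pi)(F)]\;,
\]
where the first two expectations refer to the full system. Since $\pi\in\cA$ a.s.,
we have $\Phi(\pi)(1)=1$. Taking $F=1$ thus shows that $\mu_n$ converges in
distribution to $\pi$. The left-hand side then also converges to
$\E[G(\pi)\,\pi(F)]$. As $G$ is arbitrary, $\pi(F)=\Phi(\pi)(F)$ a.s. Letting $F$ run
through a countable determining class, we get $\pi=\Phi(\pi)$ a.s.

Hence $\Phi$ has a fixed point $\mu_*$ in $\cA$. Assertion (a) now follows from
Corollaries~\ref{cor:Phi} and~\ref{cor:unique}. Every subsequential limit of
$\mu_n$ equals $\mu_*$ a.s., so $\mu_n\to\mu_*$ in probability. Finally, a given
bounded Borel function $\varphi$ on $\cS$ can be made continuous by a further
refinement of the topology, and this does not change $\mu_*$. This proves (b).
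\qed

\section{Applications}\label{sec:appl}

We first make the limit explicit when the row sums are asymptotically Gaussian.
We then describe how it depends on the law of the couplings, and we end with the
behaviour of individual spins for a fixed coupling matrix.

\subsection{Universality under a second moment}

The next result applies to $J_{ij}=J_{ji}=\beta g_{ij}/\sqrt n$ whenever the i.i.d.\
variables $g_{ij}$ are centered with variance $1$. With a suitable normalization,
it applies to the whole domain of attraction of the normal law.

\begin{corollary}
In Theorem~\ref{th:soft}, let $L$ be centered Gaussian with variance $\beta^2>0$.
Then the limit is the same as for Gaussian couplings. It is the law of a weak
solution of the Sompolinsky--Zippelius equation
\[
 \dd X_t=\Big(-U'(X_t)+\eta_t+\beta^2\int_0^tR(t,r)X_r\,\dd r\Big)\dd t+\dd W_t\;,
\]
where $\eta$ is a centered Gaussian process independent of $(X_0,W)$, and
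\[
 \E[\eta_t\eta_r]=\beta^2\,\E[X_tX_r]\;,\qquad\E[X_tW_r]=\int_0^rR(t,r')\,\dd r'\;.
\]
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem~\ref{th:soft}. Here $m=0$, $\Pi=0$ and
$v=c=\beta^2$. Let $R(t,\cdot)\in H$ represent the bounded linear form
$g\mapsto\mu_*(s_t\int g\,\dd W)$. It vanishes on $(t,T]$ because $\mu_*\in\cA$. By
\eqref{eq:field}, $V=\beta^2$ and $(h,Z)$ is centered Gaussian, with
$\E[h_th_r]=\beta^2\mu_*(s_ts_r)$ and $\E[h_tZ_r]=\beta^2\int_0^rR(t,r')\,\dd r'$. Thus
\[
 h_t=\int_0^tR(t,r)\,\dd Z_r+h^\perp_t\;,
\]
where $h^\perp$ is independent of $Z$. Work in the filtration of $(Y,Z)$, with
$(\xi,h^\perp)$ known at time $0$. Since $\E D=1$, Girsanov's theorem shows that, under
$D\PP$, the processes $W=Y-\int h$ and $\tilde Z=Z-\beta^2\int s$ are independent Brownian
motions with variance parameters $1$ and $\beta^2$, independent of $(\xi,h^\perp)$.
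Therefore $\eta_t=\int_0^tR(t,r)\,\dd\tilde Z_r+h^\perp_t$ has the original law of $h$ and
is independent of $(\xi,W)$. Finally, $h_t=\eta_t+\beta^2\int_0^tR(t,r)s_r\,\dd r$ and
$s=X$.
\end{proof}

\subsection{Dependence on the law of the couplings}

\begin{proposition}
The law $\mu_*$ is a weakly continuous function of the limit in (A). In the soft
spin model, under $\mu_*$, the initial field $(Y_t-W_t)/t$ converges in law, as
$t\downarrow0$, to a variable with characteristic function
\[
 a\mapsto\exp\int\psi(ax,0,0)\,\nu(\dd x)\;.
\]
In particular, if $\nu=\delta_x$ with $x\ne0$, then $\mu_*$ determines $L$.
\end{proposition}

\begin{proof}
Let $L_k\to L_\infty$ be infinitely divisible laws on $\R^2$, invariant under the
exchange of coordinates. By Theorem~\ref{th:main}, we can choose increasing
integers $n_k$ such that, with $\rho_{n_k}=L_k^{*1/n_k}$, the expected bounded
Lipschitz distance from $\mu_{n_k}$ to $\mu_*(L_k)$ is at most $1/k$. For the other
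values of $n$, take $\rho_n=L_\infty^{*1/n}$. Then (A) holds with limit $L_\infty$, and
so $\mu_*(L_k)\to\mu_*(L_\infty)$.

For the second assertion, use Section~\ref{sec:field} with an i.i.d.\ sample from
$\mu_*$, and let $D_n^{(t)}$ be $D_n$ stopped at time $t$. Since $\mu_*=\Phi(\mu_*)$,
\[
 \mu_*\big(\ee^{\ii a(Y_t-W_t)/t}\big)
 =\lim_n\E\Big[\exp\Big(\frac{\ii a}t\int_0^th_n\Big)D_n^{(t)}\Big]\;.
\]
Apply \eqref{eq:tight} to multiplication by $\ind_{[0,t]}$. It shows that the bracket
at time $t$ of the martingale defining $D_n$ tends to $0$ in probability as
$t\downarrow0$, uniformly in $n$. Hence $D_n^{(t)}\to1$ in probability, and in $L^1$
because its mean is $1$, again uniformly in $n$. The result follows from
\eqref{eq:field}, since $t^{-1}\int_0^ts\to\xi$ boundedly.
\end{proof}

For the L\'evy spin glass, the initial field is therefore $\alpha$-stable as soon as
$\nu\ne\delta_0$, and different tail indices give different laws $\mu_*$. The
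continuity statement shows that $\mu_*$ is also the limit, as $\varepsilon\to0$, of the
laws obtained for the diluted models which keep only the couplings larger than
$\varepsilon$ in absolute value.

\subsection{Quenched laws}

Let $Q^i_n$ be the conditional law of $(\xi^i,Y^i)$ given $J$, and let $Q^{12}_n$ be
the conditional joint law of the first two spins. As in \cite{Gui}, their
behaviour can be read from a replicated system.

\begin{corollary}
Under (A), for every $p\ge1$, the vector $(Q^1_n,\dots,Q^p_n)$ converges in
distribution to a vector of i.i.d.\ random probability measures. Moreover, for all
bounded Borel functions $\varphi,\varphi'$ on $\cS$,
\[
 Q^{12}_n(\varphi\otimes\varphi')-Q^1_n(\varphi)\,Q^2_n(\varphi')\longrightarrow0
 \quad\text{in }L^2\;.
\]
\end{corollary}

\begin{proof}
Take $k$ copies of \eqref{eq:sys} with the same $J$ and with independent initial
data and noises. After rescaling $\sigma$ and $J$, they form a system of the same
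type in dimension $kd$. Let $\mu_*^{(k)}$ be its limit. By Theorem~\ref{th:main}(b)
and exchangeability,
\[
 \E\prod_{i=1}^p\prod_{l=1}^kQ^i_n(\varphi_{i,l})\longrightarrow
 \prod_{i=1}^p\mu_*^{(k)}(\varphi_{i,1}\otimes\dots\otimes\varphi_{i,k})
\]
for all bounded Borel functions $\varphi_{i,l}$. The $Q^i_n$ are tight, because their
mean measures are. Their mixed moments converge and factorize over $i$, which
proves the first assertion.

For the second, expand the square of the difference. Its three terms are
expectations over two, three and four copies, with coefficients $1$, $-2$ and $1$.
Each of these expectations converges to
$\mu_*^{(2)}(\varphi\otimes\varphi)\,\mu_*^{(2)}(\varphi'\otimes\varphi')$.
\end{proof}

\begin{remark}
If $J_{ij}$ and $J_{ji}$ are independent, then
$\psi(a,b,\lambda)=\psi(a,0,0)+\psi(0,b,\lambda)$, so $h$ is independent of $(Z,V)$. The
terms in $Z$ and $V$ can then be integrated out of \eqref{eq:Phi}. Under $\mu_*$ we
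are left with $Y=W+\int h$, where $h$ is independent of $(\xi,W)$ and has
characteristic functional $\exp\int\psi(\langle f,s\rangle,0,0)\,\dd\mu_*$. For the
networks of Remark~\ref{rem:reduction} with stable row sums, this is the limit
conjectured by \cite{Tou}.
\end{remark}

\appendix
\section{A lemma on triangular arrays}

\begin{lemma}\label{lem:array}
Assume (A). Then $C_K<\infty$ for all $K\ge1$, and $\varepsilon_K\to0$ as $K\to\infty$.
For each $\lambda\ge0$, the functions
\[
 \psi_n(a,b,\lambda)=n\int\big(\ee^{\ii(aw+bw')-\lambda w'^2}-1\big)\rho_n(\dd\bw)
\]
converge to $\psi(a,b,\lambda)$, locally uniformly in $(a,b)$. They satisfy
$|\psi_n(a,b,\lambda)|\le C(1+a^2+b^2)$, where $C$ does not depend on $n$, $a$ or $b$.
\end{lemma}

\begin{proof}
We use the convergence criterion for i.i.d.\ arrays
\citep[Corollary~15.16]{Kal}. For every $r>0$ with $\Pi(|\bw|=r)=0$, the
restriction of $n\rho_n$ to $\{|\bw|>r\}$ converges weakly to that of $\Pi$, and
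\begin{align*}
 n\int_{|\bw|\le r}\bw\,\dd\rho_n&\to(m,m)
  +\int\bw\,\big(\ind_{\{|\bw|\le r\}}-\ind_{\{|\bw|\le1\}}\big)\dd\Pi\;,\\
 n\int_{|\bw|\le r}\bw\bw^\top\dd\rho_n&\to
  \begin{pmatrix}v&c\\c&v\end{pmatrix}+\int_{|\bw|\le r}\bw\bw^\top\dd\Pi\;.
\end{align*}
The assertions on $C_K$ and $\varepsilon_K$ follow.

The integrand of $\psi_n$ is bounded by $2$, vanishes at $0$, and has gradient
$\ii(a,b)$ there. Its second derivatives on $\{|\bw|\le1\}$ are $O(1+a^2+b^2)$. This
gives the bound on $\psi_n$.

For bounded $(a,b)$, expand the integrand to second order on $\{|\bw|\le r\}$. The
remainder contributes $O(r)$, uniformly in $n$. On $\{|\bw|>r\}$, the integrands form
a bounded equicontinuous family. Letting $n\to\infty$ and then $r\to0$ gives
\eqref{eq:psi}.
\end{proof}

\end{document}
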